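\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Regular quartic forms and class groups}
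\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shnidman and Siad that $|\Cl_F[2]|$ has average $2$ over the wild pure cubic fields $F=\Q(\sqrt[3]{n})$ and average $3/2$ over the tame ones. The same proof gives their average of $3/2$ for cubic Kummer extensions of $\Q(\sqrt{-3})$.

We express $|\Cl_F[2]|$ as a count of binary quartic forms on a quadric. Each of these forms is the Jacobian of two binary cubics, and the equation of the quadric becomes linear once one cubic is fixed. Counting lattice points then replaces both the circle method and the geometric sieve for quadrics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Cohen--Lenstra--Martinet heuristics \cite{CM} predict the average size of the torsion in class groups of number fields. Few such averages are known, the classical ones being due to Davenport--Heilbronn \cite{DH} and Bhargava \cite{Bh}. Shnidman and Siad \cite{SS} added two more, for the $2$-torsion in cubic Kummer extensions, and our purpose is to give a simpler proof of their results. The first concerns cyclic extensions.

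\begin{theorem}[Shnidman--Siad]\label{thm:K}
Let $K=\Q(\sqrt{-3})$ and $F_n=K(\sqrt[3]{n})$. The average of $|\Cl_{F_n}[2]|$ over the cubefree $n\in\OO_K$ with $1<\mathrm{Nm}(n)<X$ tends to $3/2$ as $X\to\infty$.
\end{theorem}

Over $\Q$, the answer depends on whether $3$ is wildly or tamely ramified.

\begin{theorem}[Shnidman--Siad]\label{thm:Q}
Let $F_n=\Q(\sqrt[3]{n})$. As $X\to\infty$, the average of $|\Cl_{F_n}[2]|$ over the cubefree integers $1<n<X$ tends to
\begin{enumerate}
\item $2$, in the wild family $n\not\equiv\pm1\pmod 9$;
\item $3/2$, in the tame family $n\equiv\pm1\pmod 9$.
\end{enumerate}
In particular, the class number is odd for at least $50\%$ of the tame family.\footnote{The two congruence conditions are interchanged in the statement of \cite[Theorem 1.2]{SS}. We state the result as it is proved in \cite[\S7]{SS}.}
\end{theorem}

\subsection{Regular forms}
Consider the binary quartic forms
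\begin{equation}\label{eq:f}
f=ax^4+bx^3y+3cx^2y^2+dxy^3+ey^4
\end{equation}
with $a,b,c,d,e\in\Z$, and their invariants
\begin{equation}\label{eq:QN}
Q(f)=4ae-bd+3c^2,\qquad N(f)=8ace+bcd-ad^2-b^2e-2c^3 .
\end{equation}
Call a form with $Q(f)=0$ \emph{regular} if it has a simple root in $\PP^1(\overline{\F}_p)$ for every prime $p$. Let $r(n)$ be the number of $\PGL_2(\Z)$-orbits of regular forms with $N(f)=n$ and no rational root. We show that for cubefree $n\neq\pm1$,
\begin{equation}\label{eq:intro}
|\Cl_{F_n}[2]|=\begin{cases}1+r(n)&\text{if } n\not\equiv\pm1\pmod 9,\\[2pt]
1+\frac12r(n)&\text{if } n\equiv\pm1\pmod 9.\end{cases}
\end{equation}
For example, $x^4+x^3y+3x^2y^2-xy^3-y^4$ is regular with $N=-11$, so $\Q(\sqrt[3]{11})$ has even class number. We then show that $r(n)$ has average $1$ in every congruence class, and Theorem \ref{thm:Q} follows.

\subsection{Methods}
The proof in \cite{SS} rests on a counting theorem of Alp\"oge, Bhargava and Shnidman \cite[Theorem 4.1]{ABS}. That theorem combines averaging over fundamental domains with the circle method and with the geometric sieve for quadrics of Browning and Heath-Brown \cite{BHB}. To apply it, one also needs an integrality theorem for orbits and the Hasse--Witt invariants of certain trace forms. We use none of these results.

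Formula \eqref{eq:intro} comes from a normal form: a quartic with $Q=0$ and a marked simple root can be moved to $x^3y-ny^4$ in exactly one way. This holds over every discrete valuation ring of characteristic $0$, including those of residue characteristic $2$ and $3$.

For the count, we read $Q=0$ as a Pl\"ucker relation. A solution of size $T$ is then $g\wedge h$ for two binary cubics $g,h$, with $g$ of size $O(T^{1/2})$, and the solutions with a given $g$ lie in a lattice of rank two. If $f$ has no rational root, then $\disc(g)\neq0$, and this controls the cusp. If $f$ is primitive but not regular at a large prime $p$, then $p\mid\disc(g)$, and this controls the sieve. The main term is a Riemann sum, first in $h$ and then in $g$. Unlike \cite{ABS}, we obtain no error term, but the theorems above do not call for one.

\subsection{Previous work}
Ruth \cite{Ruth} and Alp\"oge \cite{Alp} counted binary quartics on this quadric by the circle method, and it is remarked in \cite{SS} that this is the more natural representation for the problem. Pairs of cubics and their Jacobians appear in \cite{ABS}. Binary quartics are applied to class groups of monogenized cubic fields in \cite{BHS}.

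From \cite{SS} we take the description of $\Cl_F[2]$ by an unramified Selmer group, and the idea that reciprocity forces its classes to be trivial at a tame prime above $3$. Indeed, Lemma \ref{lem:recip} is the relevant case of their Hecke reciprocity, with a shorter local computation. Rational orbits are described as in \cite{BG}. The local weights, and the evaluation of the constant by a Tamagawa number, follow Bhargava and Shankar \cite{BS}, and our treatment of the cusp is a crude form of Bhargava's averaging \cite{Bh}. The locus of quartics with a simple root is the regular locus used over function fields in \cite{HLN}.

Counting rational subspaces one basis vector at a time goes back to Schmidt \cite{Sch}; see also \cite{Thu}. Over $\Q$, Proposition \ref{prop:equi} is a classical application of the circle method (compare \cite{Bir}). The sieve in \cite{BHB} also covers a quadric by lattices, though by different ones.

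\subsection{Notation}
\begin{itemize}
\item $K$ is $\Q$ or an imaginary quadratic field of class number $1$ in which $3$ does not split. Its ring of integers is $\OO$, and $K_\infty$ is $\R$ or $\C$. For Theorem \ref{thm:Q}, take $K=\Q$ throughout.
\item $p$ is a prime element of $\OO$, taken up to units, and $\widehat\OO=\prod_p\OO_p$. The maximal unramified extension of $K_p$ is $K_p^\un$, with integers $\OO_p^\un$.
\item $|x|$ and $\|v\|$ are the usual absolute value and length, raised to the power $[K:\Q]$. Thus $|p|=\#\OO/p$, and there are $\asymp 1+T$ elements $x\in\OO$ with $|x|\le T$.
\item A \emph{lattice} is a discrete $\OO$-submodule of a Euclidean or Hermitian space.
\item Haar measures are normalized by $\vol(\OO_p)=\vol(K_\infty/\OO)=1$. A differential form of top degree then defines a measure at every place.
\item $G=\PGL_2$.
\end{itemize}
Apart from basic Galois cohomology, we use the following textbook facts; see \cite{PR,Weil}.
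\begin{enumerate}
\item[(A)] The everywhere unramified quadratic characters of a number field $F$ form a group of order $|\Cl_F[2]|$. The set $H^1(K,G)$ classifies quaternion algebras, and one that splits at all places but possibly one is split.
\item[(B)] $H^1(\Gal(K_p^\un/K_p),G(\OO_p^\un))$ is trivial (Lang's theorem and Hensel's lemma).
\item[(C)] For any nonzero invariant top form over $K$ on $H=\SL_2$ (resp.\ $H=G$), the Tamagawa number $\vol(H(\OO)\backslash H(K_\infty))\vol(H(\widehat\OO))$ equals $1$ (resp.\ $2$).
\item[(D)] A lattice of rank $k\le3$ and covolume $D$ has a \emph{reduced} basis: $v_1$ is a shortest nonzero vector, $\prod\|v_i\|\asymp D$, and $\|\sum x_iv_i\|\asymp\max|x_i|\,\|v_i\|$.
\end{enumerate}

\section{Unramified Selmer groups}

Let $V$ be the space of forms \eqref{eq:f}, with coordinates $a,b,c,d,e$. The group $G$ acts on $V$ by $(\gamma f)(x,y)=f((x,y)\gamma)/\det(\gamma)^2$. The polynomials \eqref{eq:QN} are the classical invariants $I/3$ and $J/27$. Let $Y\subset V$ be the quadric $Q=0$, and let $Y_n\subset Y$ be the locus $N=n$. Forms in $Y_n$ have discriminant $-27n^2$, and one of them is
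\[f_n=y(x^3-ny^3).\]

\begin{lemma}\label{lem:normal}
Let $A$ be a field or a discrete valuation ring, of characteristic $0$. Let $\rho\in\PP^1(A)$ be a root of $f\in Y_n(A)$ which is simple modulo the maximal ideal. Then a unique element of $G(A)$ takes $f$ to $f_n$ and $\rho$ to $\infty=(1:0)$.
\end{lemma}
\begin{proof}
We may assume $\rho=\infty$, so that $a=0$ and $b\in A^\times$. The elements fixing $\infty$ act by $f\mapsto\alpha^{-2}f(\alpha x+\beta y,y)$, which replaces $(b,c)$ by $(\alpha b,c+\beta b)$. Exactly one of them gives $(b,c)=(1,0)$. Then $Q=-d$ and $N=-e$, so the form is $f_n$.
\end{proof}

Let $k$ be a field of characteristic $0$ and $n\in k^\times$. By the lemma, $G(\overline k)$ is transitive on $Y_n(\overline k)$, and the stabilizer $M_n$ of $f_n$ has order $4$. One checks that it contains the three involutions
\[\tau_\theta\colon(x,y)\mapsto(\theta x+2\theta^2y,\;x-\theta y),\qquad \theta^3=n,\qquad\det\tau_\theta=-3\theta^2 .\]
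So $M_n$ is a Klein four-group, and $M_n(k)$ is nontrivial exactly when $n$ is a cube in $k$.

Write $f\in Y_n(k)$ as $\gamma f_n$ with $\gamma\in G(\overline k)$, and let $[f]\in H^1(k,M_n)$ be the class of $\sigma\mapsto\gamma^{-1}\sigma(\gamma)$. As for any homogeneous space \cite[I.5.4]{Serre}, this gives a bijection
\begin{equation}\label{eq:orbits}
G(k)\backslash Y_n(k)\;\longrightarrow\;\ker\bigl(H^1(k,M_n)\to H^1(k,G)\bigr),
\end{equation}
and, $M_n$ being abelian, the stabilizer of $f$ in $G(k)$ is isomorphic to $M_n(k)$. By Lemma \ref{lem:normal}, $[f]=0$ if and only if $f$ has a root in $\PP^1(k)$.

Now let $n\in K^\times$. A class in $H^1(K_p,M_n)$ is \emph{unramified} if it becomes trivial over $K_p^\un$. These classes form the cokernel of $\mathrm{Frob}-1$ on $M_n(K_p^\un)$, so
\begin{equation}\label{eq:H1un}
|H^1_\un(K_p,M_n)|=|M_n(K_p)|.
\end{equation}
Also $H^1(K_\infty,M_n)=0$, since in the real case conjugation swaps a basis of $M_n$. Let $\Sel_n\subset H^1(K,M_n)$ be the group of classes that are unramified at every $p$.

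\begin{lemma}\label{lem:sel}
If $n$ is not a cube in $K$ and $F_n=K(\sqrt[3]n)$, then $|\Sel_n|=|\Cl_{F_n}[2]|$.
\end{lemma}
\begin{proof}
The map $\theta\mapsto(1,\tau_\theta)$ identifies the permutation $\F_2$-module on the cube roots of $n$ with $\F_2\oplus M_n$. Shapiro's lemma gives
\[\Hom(\Gal_{F_n},\F_2)\simeq\Hom(\Gal_K,\F_2)\oplus H^1(K,M_n).\]
By the same lemma for inertia groups, everywhere unramified classes on the two sides correspond. Now apply (A) to $F_n$ and to $K$.
\end{proof}

\section{Regular forms}

\subsection{Regular forms over local fields}

By the \emph{reduction} of a form we mean the polynomial \eqref{eq:f} modulo $p$.

\begin{definition}\label{def:reg}
A form $f\in Y(K_p^\un)$ is \emph{regular at $p$} if $f\in Y(\OO_p^\un)$ and its reduction has a simple root.
\end{definition}

We amend this in one case, which does not arise over $\Q$. Say that $p$ is \emph{exceptional} for $n$ if $(p^2)=(3)$ and $n\in\OO_p^{\times3}$. In that case, $f\in Y_n(\OO_p^\un)$ is instead called regular if its reduction is zero. Either way, regularity is a $G(\OO_p)$-invariant congruence condition on $Y(\OO_p)$.

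Let $n\in\OO_p$ be nonzero. Call $p$ \emph{good} for $n$ if $p\nmid 3n$ or $p$ is exceptional, and \emph{bad} otherwise. For $f\in Y_n(K_p)$, put
\[m_p(f)=\#\{\gamma\in G(\OO_p)\backslash G(K_p):\gamma f\text{ is regular at }p\}.\]

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item If $p$ is good, every unramified class is $[f]$ for some $f\in Y_n(K_p)$. We have $m_p(f)=1$ if $[f]$ is unramified, and $m_p(f)=0$ otherwise.
\item If $p$ is bad, then $m_p(f)=|M_n(K_p)|$ if $[f]=0$, and $m_p(f)=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be regular. Then $f$ (or $f/p$, in the exceptional case) is a polynomial with integral coefficients and unit discriminant. Its four roots therefore lie in $\PP^1(\OO_p^\un)$ and are distinct modulo $p$. Hence $[f]$ is unramified. Moreover, an element of $G(\overline{K}_p)$ taking one regular form to another takes three points with distinct reductions to three such points, so it lies in $G(\OO_p^\un)$. In particular $m_p\le1$.

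It remains to represent each unramified cocycle $\xi$ by a regular form. There is $\delta\in G(K_p)$ with $\delta f_n$ regular: take $\delta=1$ if $p\nmid 3n$, and in the exceptional case take $\theta\in\OO_p$ with $\theta^3=n$ and
\[\delta f_n=p^{-2}f_n(px+\theta y,y)=px^3y+3\theta x^2y^2+(3/p)\theta^2xy^3 .\]
By the previous paragraph, $\delta M_n\delta^{-1}\subset G(\OO_p^\un)$. By (B), $\delta\xi_\sigma\delta^{-1}=\gamma^{-1}\sigma(\gamma)$ for some $\gamma\in G(\OO_p^\un)$. The form $\gamma\delta f_n$ is defined over $K_p$, is regular, and has class $\xi$.

(2) Here $x^3-ny^3$ reduces to a cube, so $\infty$ is the only simple root of the reduction of $f_n$. Let $f$ be regular. By Hensel's lemma and Lemma \ref{lem:normal} over $\OO_p^\un$, its reduction also has exactly one simple root. This root is then rational over $\OO/p$, so it lifts to $\PP^1(\OO_p)$. By Lemma \ref{lem:normal} over $\OO_p$, we have $f=\gamma f_n$ for exactly one $\gamma\in G(\OO_p)$. Thus $m_p(f)=0$ if $[f]\neq0$, and the cosets counted by $m_p(f_n)$ are represented, without repetition, by $M_n(K_p)$.
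\end{proof}

\subsection{Global regular forms}

Call $f\in Y(K)$ \emph{regular} if it is regular at every $p$, and \emph{rootless} if it has no root in $\PP^1(K)$. For nonzero $n\in\OO$, let $r(n)$ be the number of $G(\OO)$-orbits of regular rootless forms in $Y_n(K)$, each weighted by the inverse of the order of its stabilizer. The weights are $1$ unless $n$ is a cube.

As $\OO$ is a principal ideal domain, $G(\OO)\backslash G(K)$ is the restricted product of the sets $G(\OO_p)\backslash G(K_p)$. So $\gamma f$ is regular for exactly $\prod_pm_p(f)$ cosets $G(\OO)\gamma$. Dividing by the stabilizer of $f$ gives
\begin{equation}\label{eq:r}
r(n)=\frac1{|M_n(K)|}\sum_{\substack{f\in G(K)\backslash Y_n(K)\\ [f]\neq0}}\ \prod_pm_p(f).
\end{equation}

Call a cubefree $n$ \emph{tame} if $3$ is prime in $\OO$ and $n\in\OO_3^{\times3}$. For $K=\Q$, this says that $n\equiv\pm1\pmod 9$. If $n$ is cubefree and $p$ is bad, then
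\begin{equation}\label{eq:Mbad}
|M_n(K_p)|=\begin{cases}2&\text{if $n$ is tame and $p=3$},\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:recip}
Let $n$ be cubefree. Every $\xi\in\Sel_n$ equals $[f]$ for some $f\in Y_n(K)$, and is trivial at every bad prime.
\end{lemma}
\begin{proof}
Set aside the prime $3$ if $n$ is tame. At infinity and at the remaining bad primes, $\xi$ is trivial, by \eqref{eq:H1un} and \eqref{eq:Mbad}. At the good primes it comes from a form, by Lemma \ref{lem:local}. Its image in $H^1(K,G)$ therefore splits at all places but possibly one. By (A) and \eqref{eq:orbits}, we have $\xi=[f]$ for some $f$.

Now let $n$ be tame, with cube root $\theta\in\OO_3^\times$. Since $[f]$ is unramified at $3$, we have $f=\gamma f_n$ with $\gamma\in G(K_3^\un)$. The element $\gamma^{-1}\mathrm{Frob}(\gamma)$ lies in $M_n(K_3^\un)=\{1,\tau_\theta\}$, and its determinant has even valuation. But $\det\tau_\theta=-3\theta^2$ has valuation $1$. So $\gamma$ is fixed by Frobenius, and $\xi$ is trivial at $3$.
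\end{proof}

\begin{theorem}\label{thm:param}
Let $n\in\OO$ be cubefree and not a unit. Then $|\Cl_{F_n}[2]|$ equals $1+\frac12r(n)$ if $n$ is tame, and $1+r(n)$ otherwise.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:recip}, the nonzero terms of \eqref{eq:r} correspond to the nonzero elements of $\Sel_n$. By \eqref{eq:Mbad}, each term is $2$ if $n$ is tame and $1$ otherwise. Now use Lemma \ref{lem:sel}.
\end{proof}

The next lemma will let us impose the condition that $n$ be cubefree.

\begin{lemma}\label{lem:cube}
If $p\nmid3$, then $r(p^3n)\le4r(n)$.
\end{lemma}
\begin{proof}
The map $f\mapsto pf$ matches the terms of \eqref{eq:r} for $n$ and for $p^3n$, and preserves $m_q$ for $q\neq p$. By Lemma \ref{lem:local}, we have $m_p(pf)\le4$, and $m_p(pf)=0$ unless $f$ has a root over $K_p$. If it has such a root, then $m_p(f)\ge1$.
\end{proof}

\section{Pairs of binary cubic forms}

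Identify the cubic $g=\sum g_ix^{3-i}y^i$ with the vector $(g_0,g_1,g_2,g_3)$. For two cubics, write $w_{ij}=g_ih_j-g_jh_i$ for the coordinates of $g\wedge h$. Then $B(g,h)=w_{12}-3w_{03}$ is the $\SL_2$-invariant alternating pairing on cubics. We identify $V$ with the hyperplane $B=0$ in the exterior square by
\begin{equation}\label{eq:pl}
(w_{01},w_{02},w_{03},w_{12},w_{13},w_{23})=(2a,\,b,\,c,\,3c,\,d,\,2e).
\end{equation}
The Pl\"ucker relation $w_{01}w_{23}-w_{02}w_{13}+w_{03}w_{12}=0$ is now exactly $Q=0$. So $Y$ consists of the forms $f=g\wedge h$ with $B(g,h)=0$. Expanding, one finds
\begin{equation}\label{eq:jac}
6f=g_xh_y-g_yh_x,
\end{equation}
so the identification is $\SL_2$-equivariant.

Call $f\in Y(\OO_p)$ \emph{primitive at $p$} if the vector \eqref{eq:pl} is nonzero modulo $p$, and call $f\in Y(\OO)$ \emph{primitive} if this holds for all $p$. A form that is regular at $p$ is primitive at $p$. Indeed, otherwise $p\mid N(f)$, and the reduction of $f$ is either $0$ or, in characteristic $2$, the fourth power $ax^4+ey^4$.

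A primitive $f\in Y(\OO)$ determines a saturated lattice $P_f\subset\OO^4$ of rank two. The integral pairs with $g\wedge h=f$ are bases of $P_f$, and they form one orbit under change of basis by $\SL_2(\OO)$.

\subsection{Upper bounds}
For $s\ge1$, let $\|\cdot\|_s$ be the norm on cubics for which $x^3,x^2y,xy^2,y^3$ are orthogonal, of norms $s^3,s,s^{-1},s^{-3}$. The induced norm on the exterior square satisfies
\[\|f\|_s\asymp\max\bigl(s^4|a|,\;s^2|b|,\;|c|,\;s^{-2}|d|,\;s^{-4}|e|\bigr),\]
and $P_f$ has covolume $\asymp\|f\|_s$. We omit $s$ when it is $1$. For primitive $g\in\OO^4$, put
\[\Lambda_g=\{h\in\OO^4:B(g,h)=0\},\qquad L_g=g\wedge\Lambda_g .\]
Thus $L_g$ is a saturated lattice of rank two in $\wedge^2\OO^4$, and it contains every primitive $f$ with $g\in P_f$.

\begin{lemma}\label{lem:covol}
Uniformly in $s$, the lattices $\Lambda_g$ and $L_g$ have covolumes $\asymp\|g\|_s$ and $\asymp\|g\|_s^2$.
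\end{lemma}
\begin{proof}
The covolume of $\OO^4$ does not depend on $s$. The linear form $B(g,\cdot)$ has norm $\asymp\|g\|_s$ and content dividing $3$, which gives the first claim. Hence $\Lambda_g/\OO g$ has covolume $\asymp1$. On this quotient, $h\mapsto g\wedge h$ multiplies norms by $\|g\|_s$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $R,s,T\ge1$ and $M\ge9$. The number of primitive $f\in Y(\OO)$ is
\begin{enumerate}
\item $O(R^2T^2)$, if we require that $\|f\|\le T$ and that $P_f$ has a nonzero vector of norm at most $R$. Without the second requirement, it is $O(T^3)$;
\item $O(sT^3)$, if we require that $\|f\|_s\le T$ and that $f$ is rootless;
\item $O(T^3/M+T^{5/2}\log 2T)$, if we require that $\|f\|\le T$, that $f$ is rootless, and that $f$ is not regular at some $p$ with $|p|>M$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (D), a lattice of rank two and covolume $D$ has $O(1+T^2/D)$ primitive vectors $x_1v_1+x_2v_2$ of norm at most $T$: either $x_2=0$ and $x_1$ is a unit, or $\|v_2\|\ll T$.

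To each $f$, attach a shortest nonzero vector $g$ of $P_f$, taking $s=1$ in (1) and (3). Then $g$ is primitive, $\|g\|_s\ll T^{1/2}$, and $f\in L_g$. By Lemma \ref{lem:covol}, each $g$ is attached to $O(T^2/\|g\|_s^2)$ forms. If $f$ is rootless, then $\disc(g)\neq0$, because a multiple root of $g$ would be rational and would be a root of $f$ by \eqref{eq:jac}. We sum over dyadic ranges $U/2<\|g\|_s\le U$, with $U\ll T^{1/2}$.

(1) Each range has $O(U^4)$ vectors $g$, so it contributes $O(U^2T^2)$.

(2) As $\disc(g)\neq0$, we have $(g_0,g_1)\neq(0,0)$, so $U\ge s$. The number of $g$ is therefore
\[\ll(1+Us^{-3})(Us^{-1})(Us)(Us^3)=U^4+s^3U^3 .\]
The total is $O(T^3+s^3T^{5/2})$. Since $a\neq0$, we may assume $s^4\ll T$, and the bound follows.

(3) Let $f$ fail to be regular at $p$, where $|p|>M$, so that $p\nmid6$. Its reduction is nonzero and has no simple root. Over the algebraic closure of $\OO/p$, it is thus equivalent to a multiple of $x^2y^2$ or of $y^4$. The first is excluded by $Q=0$. By \eqref{eq:pl}, the second corresponds to the plane spanned by $xy^2$ and $y^3$. So $P_f$ reduces to the plane of all cubics with a multiple root at some point $\rho$. It follows that $p\mid\disc(g)$, and that $g$ determines $\rho$, and hence determines $f$ modulo $p$ up to a scalar.

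Given $g$ and $p$, the form $f$ thus lies in a sublattice of $L_g$ of index at least $|p|$, which leaves $O(1+T^2/(|p|U^2))$ choices. Each $g$ has $O(\log2T)$ primes $p\mid\disc(g)$. Each $p$ with $|p|\le U$ divides $\disc(g)$ for $O(U^4/|p|)$ vectors $g$. Separating $|p|\le U$ from $|p|>U$, the range contributes
\[\ll U^4\log 2T+\frac{T^2}{U^2}\Bigl(\sum_{|p|>M}\frac{U^4}{|p|^2}+U^3\log 2T\Bigr).\]
Summing over $U\ll T^{1/2}$ gives the result.
\end{proof}

\subsection{Equidistribution}
Equip $Y\setminus\{0\}$ with the $G$-invariant form $\omega=da\,db\,dc\,de/b$, which up to sign is the volume form of $V$ divided by $dQ$. For $p\nmid6$, the quadric has $|p|^4-1$ nonzero points modulo $p$, so the primitive points of $Y(\OO_p)$ have volume $1-|p|^{-4}$. The product measure on the primitive points of $Y(\widehat\OO)$ is therefore finite.

Let $t\to\infty$ through real values, and put $T=|t|$. We say that $A\subset Y(\OO)$ has \emph{density} $\kappa$ if
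\[T^{-3}\sum_{f\in A}\Phi(f/t)\longrightarrow\kappa\int\Phi\,|\omega|\qquad\text{for all }\Phi\in C_c(Y(K_\infty)\setminus\{0\}).\]
Limits of this kind descend to the quotient by a discrete group $\Gamma$ that acts properly and almost everywhere freely, provided that orbits are weighted by the inverse orders of their stabilizers. This is because every continuous function of compact support on the quotient has the form $\sum_{\gamma\in\Gamma}\Phi\circ\gamma$. We refer to this as \emph{unfolding}.

\begin{proposition}\label{prop:equi}
Let $A\subset Y(\OO)$ and $\widehat A\subset Y(\widehat\OO)$ be the sets of primitive forms satisfying finitely many given congruence conditions. Then $A$ has density $\vol(\widehat A)$.
\end{proposition}
\begin{proof}
Let $Z$ be the variety of linearly independent pairs $(g,h)$ with $B(g,h)=0$. Equip it with the form $\nu=dg\,\nu_g$, where $\nu_g=dh/dB(g,\cdot)$. Let $\widehat C$ be the set of pairs over $\widehat\OO$ with $g\wedge h\in\widehat A$. For $M\ge9$, define $\widehat C_M\supset\widehat C$ in the same way, except that at the primes with $|p|>M$ we ask only that $g$, rather than $g\wedge h$, be primitive. Let $C$ and $C_M$ be the corresponding sets of pairs over $\OO$.

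\emph{Step 1.} We show that for $\Psi\in C_c(Z(K_\infty))$,
\begin{equation}\label{eq:pairs}
T^{-3}\sum_{z\in C_M}\Psi(z/\sqrt t)\longrightarrow\vol(\widehat C_M)\int\Psi\,|\nu| .
\end{equation}
Fix a primitive $g$; only those with $\|g\|\asymp T^{1/2}$ contribute. The $h$ with $(g,h)\in C_M$ form a union of cosets of $m\Lambda_g$, for some $m$ independent of $g$. By the product formula, their number per unit of $\nu_g$-volume is
\[\psi(g)=\vol_{\nu_g}\{h\in\widehat\OO^4:(g,h)\in\widehat C_M\}.\]
As the content of $B(g,\cdot)$ divides $3$, the value $\psi(g)$ depends only on $g$ modulo $3m$.

Let $v_1,v_2,v_3$ be a reduced basis of $\Lambda_g$. By Lemma \ref{lem:covol}, we have $\|v_i\|\ll T^{1/2}/\|v_1\|^2\le T^{1/2}$, so the sum over $h$ is always $O(T)$. It is a Riemann sum whose mesh tends to $0$ as $\|v_1\|\to\infty$. It therefore equals
\[T\bigl(\psi(g)\Psi_*(g/\sqrt t)+o(1)\bigr)\quad\text{as }\|v_1\|\to\infty,\qquad\text{where }\Psi_*(g)=\int\Psi(g,h)\,|\nu_g|.\]
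The $g$ for which $\|v_1\|$ is below a given bound lie on finitely many hyperplanes $B(g,v_1)=0$, so they are negligible. Finally, by M\"obius inversion, the primitive vectors of $\OO^4$ in a congruence class are equidistributed, with density equal to their volume in $\widehat\OO^4$. Summing over $g$ gives \eqref{eq:pairs}.

\emph{Step 2.} A pair in $C_M\setminus C$ that contributes to \eqref{eq:pairs} has $g\wedge h=kf$, with $f$ primitive and $|k|>M$. Given $k$, there are $O(T^3/|k|^3)$ choices of $f$, by Proposition \ref{prop:upper}(1). There are then $O(\sum_{l\mid k}|l|)=O(|k|^{3/2})$ choices of the sublattice $\OO g+\OO h\subset P_f$. Each sublattice has $O(1)$ bases in $\sqrt t\cdot\operatorname{supp}\Psi$, since these differ by bounded integral matrices. So there are $O(T^3M^{-1/2})$ such pairs. Letting $M\to\infty$, we obtain \eqref{eq:pairs} for $C$ and $\widehat C$.

\emph{Step 3.} We push forward along the principal $\SL_2$-bundle $Z\to Y\setminus\{0\}$. The matrix $E=\left(\begin{smallmatrix}g_0&g_2\\h_0&h_2\end{smallmatrix}\right)$ has determinant $b$. For fixed $E$, the linear maps $(g_1,h_1)\mapsto(w_{01},w_{12})$ and $(g_3,h_3)\mapsto(w_{03},w_{23})$ have determinant $\pm b$. Hence $\nu=\pm4b^{-2}\,dE\,da\,dc\,de$. Now $b^{-2}dE$ is invariant on $\GL_2$, so it is $db/b$ times an invariant form on $\SL_2$. Thus $\nu$ is the product of $\omega$ and an invariant form on $\SL_2$ defined over $\Q$. In particular, $\vol(\widehat C)=\vol(\SL_2(\widehat\OO))\vol(\widehat A)$.

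Given $\Phi$ and $\varepsilon>0$, multiply $\Phi(g\wedge h)$ by a continuous cutoff in the norm of the shortest vector of $\OO g+\OO h$, equal to $0$ below $\varepsilon/2$ and to $1$ above $\varepsilon$. By (D), the product has compact support on $\SL_2(\OO)\backslash Z(K_\infty)$, so Step 2 applies to it by unfolding. We have $\SL_2(\OO)\backslash C=A$, and the cutoff changes $\sum_{f\in A}\Phi(f/t)$ by $O(\varepsilon^2T^3)$, by Proposition \ref{prop:upper}(1). Letting $\varepsilon\to0$, we find that $A$ has density
\[\vol(\SL_2(\OO)\backslash\SL_2(K_\infty))\,\vol(\SL_2(\widehat\OO))\,\vol(\widehat A),\]
which is $\vol(\widehat A)$ by (C).
\end{proof}

\section{The average number of regular forms}

We first compute the local volumes. The derivative of $(\gamma,n)\mapsto\gamma f_n$ at $\gamma=1$ sends a fixed basis of the Lie algebra of $G$, together with $\partial/\partial n$, to
\[x^4-4nxy^3,\qquad x^3y+2ny^4,\qquad 3x^2y^2,\qquad -y^4 .\]
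On these vectors $\omega$ takes the value $-1$, for every $n$. So $\omega$ pulls back to $\omega_G\,dn$ for an invariant form $\omega_G$ on $G$, which we use to measure $G$. As $\omega_G$ is bi-invariant, the form $\omega/dN$ on $Y_n$ pulls back to $\omega_G$ under every orbit map.

\begin{lemma}\label{lem:mass}
For every nonzero $n\in\OO_p$, the regular forms in $Y_n(K_p)$ have volume $\vol(G(\OO_p))$. If $p\nmid3$ and $n\in\OO_p^{\times3}$, at least half of this volume consists of forms with no root in $\PP^1(\OO/p)$.
\end{lemma}
\begin{proof}
The regular forms in the orbit $G(K_p)f$ have volume $\vol(G(\OO_p))\,m_p(f)/|M_n(K_p)|$. By Lemma \ref{lem:local} and \eqref{eq:H1un}, the sum of $m_p(f)$ over all orbits is $|M_n(K_p)|$. Under the last hypothesis, $|M_n(K_p)|\ge2$, and by Hensel's lemma only the orbit with $[f]=0$ contains regular forms with a root in $\PP^1(\OO/p)$.
\end{proof}

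Let $\Sigma\subset\OO$ be defined by finitely many congruence conditions, and let $\widehat\Sigma$ be its closure in $\widehat\OO$.

\begin{proposition}\label{prop:density}
The set $\mathcal R$ of regular rootless forms with $N(f)\in\Sigma$ has density
\[\kappa=\vol(\widehat\Sigma)\vol(G(\widehat\OO)).\]
\end{proposition}
\begin{proof}
Let $A_M$ be the set of primitive forms with $N(f)\in\Sigma$ that are regular at all $p$ with $|p|\le M$. Let $A'_M\subset A_M$ consist of those with no root in $\PP^1(\OO/p)$ for at least one such $p$. Proposition \ref{prop:equi} applies to both sets. By Lemma \ref{lem:mass}, the density of $A_M$ tends to $\kappa$ as $M\to\infty$. So does that of $A'_M$: for each $p\nmid 3$ we have $\vol(\OO_p^{\times3})\ge1/6$, so at least $1/12$ of the regular forms over $\OO_p$ have no root in $\PP^1(\OO/p)$.

Now $\mathcal R\subset A_M$, while every form in $A'_M\setminus\mathcal R$ is rootless and fails to be regular at some $p$ with $|p|>M$. Apply Proposition \ref{prop:upper}(3) and let $M\to\infty$.
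\end{proof}

\begin{theorem}\label{thm:count}
As $X\to\infty$,
\[\sum_{n\in\Sigma,\ 0<|n|<X}\Bigl(r(n)-\frac1{[K:\Q]}\Bigr)=o(X).\]
The same holds if the sum is restricted to cubefree $n$.
\end{theorem}
\begin{proof}
Put $X=T^3$. For $n\in K_\infty^\times$, the set $Y_n(K_\infty)$ is a single $G(K_\infty)$-orbit by \eqref{eq:orbits}, with stabilizer of order $2[K:\Q]$. So $G(\OO)$ acts properly on $\{N\neq0\}\subset Y(K_\infty)$, and $\mathcal D=G(\OO)\backslash\{0<|N|<1\}$ has volume
\[\vol(\mathcal D)=\frac{\vol(G(\OO)\backslash G(K_\infty))}{2[K:\Q]}\,\vol\{n\in K_\infty:|n|<1\}.\]
The sum of the $r(n)$ is the weighted number of orbits of $f\in\mathcal R$ with $f/t\in\mathcal D$. The boundary of $\mathcal D$ has measure zero. To apply Proposition \ref{prop:density} by unfolding, it remains to show that few of these orbits lie outside a large compact subset of $G(\OO)\backslash\{N\neq0\}$.

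Write such a form as $f=\lambda f_1(xv_1+yv_2)$, where $|\lambda|^3=|N(f)|$ and $|\det(v_1,v_2)|=1$. Moving $f$ in its orbit, we may assume that $v_1,v_2$ is a reduced basis of the lattice it spans. Then $\|v_1\|\asymp1/s$ and $\|v_2\|\asymp s$ for some $s\in\{1,2,4,\dots\}$, and so $\|f\|_s\ll T$. This bound persists when $v_2$ is replaced by $v_2+kv_1$ with $k\in\OO$ and $|k|\le s^2$. As stabilizers have order at most $4$, the orbit contains $\gg s^2$ forms with $\|f\|_s\ll T$. By Proposition \ref{prop:upper}(2), there are $O(X/s)$ orbits with a given $s$. Summing over $s$ gives
\begin{equation}\label{eq:crude}
\sum_{0<|n|<X}r(n)\ll X\qquad\text{for all }X>0 .
\end{equation}
Hence $O(\varepsilon X)$ orbits have $s>1/\varepsilon$ or $|N(f)|<\varepsilon X$. For the others, $f/t$ lies in a compact set depending only on $\varepsilon$.

The sum of the $r(n)$ is therefore $\kappa\vol(\mathcal D)X+o(X)$. By (C),
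\[\kappa\vol(\mathcal D)X=\frac{2}{2[K:\Q]}\,\vol(\widehat\Sigma)\,\vol\{|n|<X\}=\frac{\#\{n\in\Sigma:|n|<X\}}{[K:\Q]}+o(X).\]
This proves the first claim. For the second, apply the first to the set of $n\in\Sigma$ with $p^3\nmid n$ for all $|p|\le M$. By Lemma \ref{lem:cube} and \eqref{eq:crude}, the elements of this set that are not cubefree contribute $O(X\sum_{|p|>M}|p|^{-3})$. Now let $M\to\infty$.
\end{proof}

\section{$2$-torsion in the class groups of Kummer extensions}

\subsection{The wild and tame families over $\Q$}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Each family has positive density and consists of the cubefree integers in some classes modulo $9$. These sets of classes are stable under $n\mapsto-n$, and $r(-n)=r(n)$. By Theorem \ref{thm:count}, the average of $r(n)$ is $1$ in each family. By Theorem \ref{thm:param}, the average of $|\Cl_{F_n}[2]|$ is $1+1=2$ in the wild family and $1+\frac12=\frac32$ in the tame family. The last assertion follows because $|\Cl_{F_n}[2]|\ge2$ when the class number is even.
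\end{proof}

\subsection{Imaginary quadratic fields}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By Theorem \ref{thm:count}, the average of $r(n)$ is $1/2$. As $3$ ramifies in $K$, no $n$ is tame. So Theorem \ref{thm:param} gives the average $1+\frac12=\frac32$.
\end{proof}

If instead $3$ is inert in the imaginary quadratic field $K$, the same two theorems give the average $5/4$ over the tame $n$ and $3/2$ over the other cubefree $n$, as in \cite[\S8.2]{SS}.

\begin{thebibliography}{BHB}

\bibitem[Alp]{Alp} L. Alp\"oge, \emph{Points on curves}, Ph.D. thesis, Princeton University, 2020.

\bibitem[ABS]{ABS} L. Alp\"oge, M. Bhargava, and A. Shnidman, \emph{Integers expressible as the sum of two rational cubes}, with an appendix by A. Burungale and C. Skinner, arXiv:2210.10730.

\bibitem[Bha]{Bh} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. \textbf{162} (2005), 1031--1063.

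\bibitem[BG]{BG} M. Bhargava and B. H. Gross, \emph{Arithmetic invariant theory}, Symmetry: representation theory and its applications, Progr. Math. \textbf{257}, Birkh\"auser, 2014, 33--54.

\bibitem[BHS]{BHS} M. Bhargava, J. Hanke, and A. Shankar, \emph{The mean number of $2$-torsion elements in the class groups of $n$-monogenized cubic fields}, arXiv:2010.15744.

\bibitem[BS]{BS} M. Bhargava and A. Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. \textbf{181} (2015), 191--242.

\bibitem[Bir]{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1961/62), 245--263.

\bibitem[BHB]{BHB} T. D. Browning and D. R. Heath-Brown, \emph{The geometric sieve for quadrics}, Forum Math. \textbf{33} (2021), 147--165; arXiv:2003.09593.

\bibitem[CM]{CM} H. Cohen and J. Martinet, \emph{\'Etude heuristique des groupes de classes des corps de nombres}, J. Reine Angew. Math. \textbf{404} (1990), 39--76.

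\bibitem[DH]{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem[HLN]{HLN} Q. P. Ho, B. V. Le Hung, and B. C. Ng\^o, \emph{Average size of $2$-Selmer groups of elliptic curves over function fields}, Math. Res. Lett. \textbf{21} (2014), 1305--1339; arXiv:1310.7963.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rut]{Ruth} S. Ruth, \emph{A bound on the average rank of $j$-invariant zero elliptic curves}, Ph.D. thesis, Princeton University, 2013.

\bibitem[Sch]{Sch} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SS]{SS} A. Shnidman and A. Siad, \emph{Hecke reciprocity and class groups}, arXiv:2506.13749 (June 2025).

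\bibitem[Thu]{Thu} J. L. Thunder, \emph{An asymptotic estimate for heights of algebraic subspaces}, Trans. Amer. Math. Soc. \textbf{331} (1992), 395--424.

\bibitem[Wei]{Weil} A. Weil, \emph{Adeles and algebraic groups}, Progr. Math. \textbf{23}, Birkh\"auser, 1982.

\end{thebibliography}
\end{document}
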